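\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ee}{\mathrm e}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title{Lagrangian self-similar submanifolds with Legendrian boundary:\\ rigidity from a capillary patch and\\ embedded surfaces of every orientable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify compact Lagrangian solutions of $H+\varepsilon X^\perp=0$ in $\C^n$ whose Legendrian boundary lies on the unit sphere and has constant contact angle on some nonempty open subset. They are equatorial disks or Anciaux products. The coefficient $\varepsilon$ is any real number, and the submanifold need not lie in the ball. We then show that the remaining hypothesis on the angle cannot be removed. For every $n\ge2$ and $\varepsilon\le n-1$ there are embedded solutions with Legendrian boundary that are neither disks nor Anciaux products. In $\C^2$, every compact connected orientable surface with boundary embeds in the ball as a minimal Lagrangian surface with Legendrian boundary. In particular, the number of boundary components is unbounded, and a connected Legendrian boundary does not force a disk.
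\end{abstract}

\section{Introduction}

This paper concerns smooth Lagrangian immersions $X:M^n\to\C^n$, $n\ge2$, of compact connected manifolds with nonempty boundary such that
\begin{equation}\label{eq:main}
H+\varepsilon X^\perp=0,\qquad X(\partial M)\subset\Sph^{2n-1}.
\end{equation}
Here $H$ is the unnormalized mean curvature vector and $\varepsilon\in\R$. After scaling, \eqref{eq:main} covers minimal submanifolds, shrinkers and expanders with boundary on a centered sphere of any radius. Let $\nu$ be the outward unit conormal. An open part of $\partial M$ is Legendrian exactly when
\begin{equation}\label{eq:angle}
\nu=\sin\theta\,X+\cos\theta\,JX
\end{equation}
on it, for a function $\theta$ with values in $\R/2\pi\mathbb Z$, called the contact angle. The boundary is \emph{Legendrian capillary} if \eqref{eq:angle} holds everywhere with $\theta$ locally constant.

This boundary condition is due to Li--Wang--Weng \cite{LWW}, who proved rigidity for minimal disks in $\overline\B^4$. Luo--Sun \cite{LS} settled the free-boundary and annulus cases for minimal surfaces. Gao--Ma--Yao \cite{GMY} studied solutions in $\overline\B^{2n}$ with Legendrian boundary. They showed that such a solution is an equatorial disk if it is exact and has connected boundary, or if $\theta=\pi/2$ on an open set. Gao--Luo--Ma--Yin \cite{GLMY} then classified the solutions with
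\[
\varepsilon\in\{-1,0,1\},\qquad X(M)\subset\overline\B^{2n},\qquad \partial M\text{ Legendrian capillary}.
\]
These have at most two boundary components and are disks or Anciaux products. The same authors treated balls with conformal Maslov form in \cite{GLMY2}.

We remove the first two of these hypotheses and require the third only on an open subset of $\partial M$. It is then natural to ask whether the Legendrian condition alone suffices. We show that it does not.

We begin with the models of Anciaux \cite{Anciaux}. A \emph{profile} is a unit-speed curve $\gamma=r\ee^{i\phi}$ in $\C\setminus\{0\}$, with $\gamma'=\ee^{i(\phi+\Theta)}$, that satisfies
\begin{equation}\label{eq:profile}
r'=\cos\Theta,\qquad r\phi'=\sin\Theta,\qquad
\Theta'=\Big(\varepsilon r-\frac nr\Big)\sin\Theta .
\end{equation}
The quantity $E=h(r)\sin\Theta$, where $h(r)=r^n\ee^{-\varepsilon r^2/2}$, is constant along a profile. An \emph{Anciaux product} is a map $(s,p)\mapsto\gamma(s)\psi(p)$, where $\gamma$ is a profile and $\psi:N^{n-1}\to\Sph^{2n-1}$ is a minimal Legendrian immersion.

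\begin{theorem}\label{thm:A}
Let $\varepsilon\in\R$ and let $X$ satisfy \eqref{eq:main}. Suppose that \eqref{eq:angle} holds with a constant angle $\theta_0$ on a nonempty open set $\Gamma\subset\partial M$. If all of $X(M)$ lies in $\Sph^{2n-1}$, suppose also that $\partial M$ is Legendrian. Then $\partial M$ is Legendrian capillary and has at most two components. More precisely:
\begin{enumerate}[label=\rm(\roman*)]
\item If $\cos\theta_0=0$, then $X$ is a diffeomorphism onto an equatorial Lagrangian disk.
\item If $\cos\theta_0\ne0$, there are a closed connected manifold $N$ and a diffeomorphism $\Phi:[0,L]\times N\to M$ such that $X\circ\Phi=\gamma\psi$ is an Anciaux product with
\[
r(0)=r(L)=1,\qquad E=-\ee^{-\varepsilon/2}\cos\theta_0 .
\]
The two contact angles satisfy $\cos\theta_0+\cos\theta_1=0$.
\end{enumerate}
Conversely, every Anciaux product on $[0,L]\times N$ with $N$ closed and $r(0)=r(L)=1$ solves \eqref{eq:main} and has Legendrian capillary boundary.
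\end{theorem}

The extra assumption for $X(M)\subset\Sph^{2n-1}$ is needed: when $\varepsilon=n$, every smooth compact domain in $\ee^{is}\psi(p)$ satisfies \eqref{eq:main}. The next statement lists the possible profiles. Its first part contains the classification of \cite{GLMY}, while the other two parts describe solutions outside that classification.

\begin{corollary}\label{cor:profiles}
In case {\rm(ii)} of Theorem~\ref{thm:A} the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item Suppose that $\varepsilon\le0$, or that $\varepsilon<n$ and $X(M)\subset\overline\B^{2n}$, or that $\sin\theta_0\neq0$ and $X(M)\subset\overline\B^{2n}$. Then $r<1$ on $(0,L)$, $r$ has exactly one critical point, and $\theta_0,\theta_1\in(0,\pi)$ are supplementary.
\item In the remaining cases with $X(M)\subset\overline\B^{2n}$, either $\varepsilon=n$ and $r\equiv1$, or $\varepsilon>n$, $r$ is periodic with maximum $1$, and $L$ is any positive multiple of the period.
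\item If $\varepsilon>0$, then $r$ extends to a constant or periodic function on $\R$, and $L$ may be any positive solution of $r(L)=1$.
\end{enumerate}
\end{corollary}

The condition on the angle is necessary in every dimension, and for all three values of $\varepsilon$ considered in \cite{GLMY}.

\begin{theorem}\label{thm:B}
For every $n\ge2$ and $\varepsilon\le n-1$ there is a Lagrangian embedding $X:[0,1]\times\Sph^{n-1}\to\overline\B^{2n}$ that satisfies \eqref{eq:main}, has Legendrian boundary, and is not an Anciaux product. Its contact angle is not constant on any nonempty open set.
\end{theorem}

For minimal surfaces, orientability is the only topological restriction left once that condition is dropped.

\begin{theorem}\label{thm:C}
For all $g\ge0$ and $k\ge1$ there is a smooth embedded minimal Lagrangian surface in $\overline\B^4$ of genus $g$ with $k$ boundary components, whose interior lies in $\B^4$ and whose boundary is a Legendrian link in $\Sph^3$.
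\end{theorem}

A minimal Lagrangian submanifold of $\C^n$ has constant phase and is therefore orientable, so this list of topological types is complete. The case $k\ge3$ shows that the bound on the number of boundary components in \cite[Theorem~1.1]{GLMY} fails without capillarity. The case $k=1$, $g\ge1$ shows that exactness cannot be omitted from \cite[Corollary~1.2]{GMY}. We do not determine which topological types occur when $n\ge3$ or $\varepsilon\ne0$.

The proof of Theorem~\ref{thm:A} follows the plan of \cite{GLMY}: a model collar, analytic continuation, and a flow. The monotonicity of $h$ and the confinement to the ball used there are replaced by an invariant measure for the flow. Theorem~\ref{thm:B} comes from bifurcation at a simple eigenvalue, in the manner of \cite{CR}. For Theorem~\ref{thm:C} we solve a Dirichlet problem for Liouville's equation on a thin flat surface with slits, and then place the slits so that an $SU(2)$ holonomy is trivial. Producing holomorphic maps from Liouville's equation is a classical idea; see \cite{KR}. Thin slit strips also underlie the flow-tree constructions of \cite{FO,Ekholm}, although we use no result from those papers.

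Section~\ref{sec:prelim} collects the local geometry, and Section~\ref{sec:class} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:profiles}. Sections~\ref{sec:bif} and~\ref{sec:surf} prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries and boundary geometry}\label{sec:prelim}

\subsection{Lagrangian identities and product models}

We write $D$ for the Euclidean connection and $B$ for the second fundamental form. The cubic form $\langle B(\cdot,\cdot),J\cdot\rangle$ is symmetric. Put
\[
\lambda(Y)=\langle JX,Y\rangle,\qquad \rho=\tfrac12|X|^2,\qquad
U=\nabla\rho=X^\top,\qquad V=\lambda^\sharp=(JX)^\top .
\]
For any immersion, $d\lambda$ is twice the pullback of the K\"ahler form. For a Lagrangian immersion, $d\lambda=0$ and $X=U-JV$. The Lagrangian angle $\beta$ satisfies $H=J\nabla\beta$, so the equation in \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:beta}
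d\beta=\varepsilon\lambda .
\end{equation}

Along a profile we have
\begin{equation}\label{eq:radial}
r'^2=1-\frac{E^2}{h(r)^2},\qquad r''=\Big(\frac nr-\varepsilon r\Big)\sin^2\Theta,
\end{equation}
and
\begin{equation}\label{eq:kappa}
\gamma''=i\kappa(r)\gamma',\qquad
\kappa(r)=\frac{E}{h(r)}\Big(\varepsilon r-\frac{n-1}r\Big).
\end{equation}
If $E\ne0$, then $r$ stays away from zero and the profile is defined on $\R$.

\begin{lemma}[\cite{Anciaux,GLMY}]\label{lem:model}
An Anciaux product $F=\gamma\psi$ is Lagrangian and satisfies $H+\varepsilon F^\perp=0$. Its metric is $ds^2+r^2g_\psi$, and $U=r\cos\Theta\,\partial_s$, $V=r\sin\Theta\,\partial_s$.
\end{lemma}

\begin{proof}
Since $\psi$ is Legendrian, $F$ is Lagrangian with the stated metric. With $e=\gamma'\psi$ we have $F=r\cos\Theta\,e-r\sin\Theta\,Je$, which gives $U$ and $V$. Minimality of $\psi$ gives
\[
H=\Big(\phi'+\Theta'+\frac{n-1}r\sin\Theta\Big)Je=\varepsilon r\sin\Theta\,Je=-\varepsilon F^\perp .\qedhere
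\]
\end{proof}

\subsection{The collar at a capillary patch}

The next two lemmas are local forms of results in \cite[Sections~2 and~3]{GLMY}. Their proofs work for all $\varepsilon$.

\begin{lemma}\label{lem:minimal}
If \eqref{eq:angle} holds with constant $\theta$ on an open set $\Gamma\subset\partial M$, then $X|_\Gamma$ is a minimal Legendrian immersion in $\Sph^{2n-1}$.
\end{lemma}

\begin{proof}
Let $Y\in T\Gamma$. Differentiating \eqref{eq:angle} gives $B(Y,\nu)=\cos\theta\,JY$. Hence $\langle B(\nu,\nu),JY\rangle=\langle B(Y,\nu),J\nu\rangle=0$. Also $H=\varepsilon\cos\theta\,J\nu$ is orthogonal to $JY$. Thus the mean curvature of $\Gamma$ has no component in $JT\Gamma$. Its $JX$-component vanishes because $\langle D_YY,JX\rangle=-\langle Y,JY\rangle=0$ for a field $Y$ tangent to $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:collar}
The immersion $X$ is real analytic on $M^\circ$ in graph coordinates. Under the assumptions of Theorem~\ref{thm:A}, near each point of $\Gamma$ it is a reparametrization of $\gamma(s)X(p)$, $s\ge0$, $p\in\Gamma$, where $\gamma$ is the profile with
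\begin{equation}\label{eq:initial}
\gamma(0)=1,\qquad \gamma'(0)=-(\sin\theta_0+i\cos\theta_0).
\end{equation}
\end{lemma}

\begin{proof}
A solution written as a graph over a tangent plane satisfies an analytic elliptic system $g^{ij}(Du)u_{ij}=f(x,u,Du)$ with scalar principal part. Smooth solutions of such systems are analytic \cite[Chapter~6]{Morrey}.

By Lemmas~\ref{lem:model} and~\ref{lem:minimal}, $\gamma(s)X(p)$ is a solution with the same boundary and inward conormal as $X$. Locally the two are graphs $u_1,u_2$ over the same one-sided domain, with equal Cauchy data. The equation then forces all their derivatives to agree on the boundary. So $w=u_1-u_2$, extended by zero, is smooth and satisfies $|a^{ij}w_{ij}|\le C(|w|+|Dw|)$ with $(a^{ij})$ smooth and positive definite. By Aronszajn's theorem \cite{Aronszajn}, a vector-valued solution of such an inequality on a connected domain is zero if it vanishes on an open set. Hence $w=0$.
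\end{proof}

\section{Global classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The profile \eqref{eq:initial} has $E=-\ee^{-\varepsilon/2}\cos\theta_0$. Write $r=|X|$ on $M$. By Lemmas~\ref{lem:model} and~\ref{lem:collar}, the identities
\begin{equation}\label{eq:identities}
d\rho\wedge\lambda=0,\qquad r^{2n-2}\ee^{-\varepsilon r^2}|V|^2=E^2
\end{equation}
hold on an open set. They are analytic, so they hold on $M$.

\smallskip\noindent\emph{Step 1: the case $E=0$.}
Here $V\equiv0$, so $X=\nabla\rho$ is tangent and $\Delta\rho=n$. Thus $|X|<1$ on $M^\circ$, and $\rho$ has an interior minimum, at which $X=0$. Near that point $M$ is the graph over its tangent plane $P$ of a function with $x\cdot Du=u$ and $Du(0)=0$. Hence $u=0$, and analyticity gives $X(M)\subset P$. Now $X:M\to P\cap\overline\B^{2n}$ is a local diffeomorphism of compact manifolds with boundary. It is therefore a covering of a disk, and so a diffeomorphism.

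\smallskip\noindent\emph{Step 2: a unit vector field when $E\neq0$.}
By \eqref{eq:identities}, $X$ and $V$ never vanish. Put $e=\operatorname{sgn}(E)V/|V|$ and $\eta=e^\flat$. Then
\[
d\rho=a\eta,\qquad \lambda=b\eta,\qquad X=ae-bJe,\qquad b=Er/h(r)
\]
for a smooth function $a$. Since $b$ is a function of $r$ and $dr\wedge\lambda=0$, the form $\eta=\lambda/b$ is closed. Consequently $da=e(a)\eta$. On the collar $e=\partial_s$, so a second use of analyticity gives
\begin{equation}\label{eq:flow}
D_ee=\kappa(r)Je,\qquad \operatorname{div}(r^{1-n}e)=0\qquad\text{on }M.
\end{equation}
In particular, $e(a)=e\langle X,e\rangle=1-b\kappa$.

\smallskip\noindent\emph{Step 3: $e=\pm\nu$ on $\partial M$.}
On the whole boundary, $b=-\cos\theta_0$ and $a^2=\sin^2\theta_0$. Let $Y\in T\partial M$. If $\sin\theta_0\ne0$, then $0=d\rho(Y)=a\eta(Y)$ gives $\eta(Y)=0$. If $\sin\theta_0=0$, then $a=0$ on $\partial M$, so
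\[
0=da(Y)=(1-b\kappa)\eta(Y)=(n-\varepsilon)\eta(Y).
\]
This settles the case $\varepsilon\ne n$. If $\sin\theta_0=0$ and $\varepsilon=n$, the profile has $r\equiv1$, so $X(M)\subset\Sph^{2n-1}$ by analyticity. Then $\lambda(Y)=0$ by hypothesis, and again $\eta(Y)=0$.

\smallskip\noindent\emph{Step 4: the flow.}
Let $N$ be a component of $\partial M$ that meets $\Gamma$. On $N$ we have $e=-\nu$, $a=-\sin\theta_0$ and $b=-\cos\theta_0$. Let $\Phi(s,p)$ be the flow of $e$ starting at $p\in N$. An orbit continues until it reaches a boundary point where $e=\nu$, and it cannot return to $N$. Thus, if all orbits exist up to time $T$, the map $\Phi$ is an injective immersion of $[0,T]\times N$. By \eqref{eq:flow} it pulls back $r^{1-n}d\mu_M$ to $ds\,d\mu_N$, so $T|N|\le\int_Mr^{1-n}d\mu_M$. Hence there is a first time $L>0$ at which some orbit reaches $\partial M$.

The flow preserves $\eta$, because $d\eta=0$ and $\eta(e)=1$. Near a boundary point, $\eta=d\sigma$ for a function $\sigma$ whose zero set is $\partial M$, and $\sigma\circ\Phi(L,\cdot)$ is locally constant. So $\{p:\Phi(L,p)\in\partial M\}$ is open and closed in $N$, and equals $N$. It follows that the image of $\Phi:[0,L]\times N\to M$ is open and closed. Thus $\Phi$ is a diffeomorphism.

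\smallskip\noindent\emph{Step 5: the product.}
By Lemma~\ref{lem:minimal}, $\psi=X|_N$ is minimal Legendrian. By \eqref{eq:flow} and \eqref{eq:kappa}, both $X(\Phi(s,p))$ and $\gamma(s)\psi(p)$ solve $Z''=i\kappa(|Z|)Z'$. They have the same initial data, so they coincide.

Finally, any Anciaux product $F$ satisfies $F_s=\cos\Theta\,F+\sin\Theta\,JF$ where $r=1$. If $r(0)=r(L)=1$, its boundary is therefore Legendrian capillary, with
\begin{equation}\label{eq:ends}
\sin\theta_0=-r'(0),\qquad \sin\theta_1=r'(L),\qquad
\cos\theta_1=-\cos\theta_0=\ee^{\varepsilon/2}E .
\end{equation}
This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profiles}]
We use \eqref{eq:radial} and \eqref{eq:ends}. If $\varepsilon\le0$, every critical point of $r$ is a strict minimum, and (a) follows.

Let $\varepsilon>0$. Then $h$ increases up to $\sqrt{n/\varepsilon}$ and afterwards decreases to zero. So $r$ is constant or oscillates periodically between the two simple roots of $h(r)=|E|$. This proves (c).

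Assume now that $r\le1$ on $[0,L]$. If $\sin\theta_0\neq0$, then $r'\ne0$ wherever $r=1$, so $r<1$ on $(0,L)$. Moreover $|E|<h(1)$, so only the smaller root is attained, and (a) follows. If $\sin\theta_0=0$, then $r'(0)=0$ and $r''(0)=n-\varepsilon$. This excludes $\varepsilon<n$ and gives (b).
\end{proof}

\section{Non-capillary examples in every dimension}\label{sec:bif}

Fix $\varepsilon\le n-1$. Then $h(r)/r$ is nondecreasing on $(0,1]$.

\subsection{A Neumann problem}

For $a\in(0,1)$, let $\gamma_a$ be the profile with $\gamma_a(0)=a$ and $\gamma_a'(0)=i$. Let $\ell=\ell(a)$ be the first positive time at which $r=1$. Then $r'>0$ on $(0,\ell]$, $\phi'>0$, and
\[
\phi(\ell)=\int_a^1\frac{dr}{r\sqrt{h(r)^2/h(a)^2-1}}
\le\int_a^1\frac{dr}{r\sqrt{r^2/a^2-1}}<\frac\pi2 .
\]
Hence the \emph{neck} $\gamma_a(s)p$, where $|s|\le\ell$ and $p\in\Sph^{n-1}\subset\R^n$, is embedded. It lies in the ball and meets the sphere transversally. We also use the coordinate $t=\int_0^sr\sin\Theta\,ds\in[-T,T]$. The polar angle of $\gamma_a$ is then an odd function $\phi_a(t)$ with $\partial_t\phi_a=r^{-2}$.

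Now let $\phi(t,p)$ be any function with $\phi_t>0$ and $|\nabla\phi|<1$, where $\nabla$ is here the gradient on $\Sph^{n-1}$. Define
\[
X_\phi=\phi_t^{-1/2}\ee^{i\phi}\Big(c\,p+\frac{i}{2c}\nabla\phi\Big),
\qquad c=\Big(\frac{1+\sqrt{1-|\nabla\phi|^2}}2\Big)^{1/2}.
\]
For $\phi=\phi_a$ this is the neck. On vectors $Z=\ee^{i\phi}(\alpha p+iv)$ with $\alpha\in\R$, $v\in\R^n$ and $v\perp p$, the Liouville form is
\begin{equation}\label{eq:liou}
|Z|^2d\phi-2\alpha\,v\cdot dp .
\end{equation}
It follows that $X_\phi$ satisfies $|X_\phi|^2=1/\phi_t$ and $\lambda=dt$. So for $\phi$ that is $C^2$-close to $\phi_a$, the map $X_\phi$ is a Lagrangian embedding. If also $\phi_t=1$ at $t=\pm T$, it lies in the ball and has Legendrian boundary on the sphere.

If $\phi$ is odd in $t$, then $X_\phi(-t,p)=\overline{X_\phi(t,p)}$, so $\beta-\pi/2$ is odd. On the neck, $\beta=\pi/2+\varepsilon t$. Put
\[
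\mathcal F(a,\chi)=\beta[X_{\phi_a+\chi}]-\frac\pi2-\varepsilon t .
\]
Here $\chi$ is a small $C^{2,1/2}$ function that is odd in $t$, is invariant under the stabilizer $O(n-1)$ of the $p_n$-axis, and satisfies $\chi_t=0$ at $t=\pm T$. The values of $\mathcal F$ are odd invariant $C^{0,1/2}$ functions. After rescaling $[-T,T]$ to a fixed interval, $\mathcal F$ is a smooth map of Banach spaces with $\mathcal F(a,0)=0$. By \eqref{eq:beta}, its zeros solve \eqref{eq:main}.

\begin{lemma}\label{lem:linear}
Let $m=r^{n+3}\ee^{-\varepsilon r^2/2}$. Then
\[
2D_\chi\mathcal F(a,0)\chi=\frac{r^2}m\,\partial_s(m\,\partial_s\chi)+\Delta_{\Sph^{n-1}}\chi+2n\chi .
\]
\end{lemma}

\begin{proof}
Let $W$ be the variation field and put $f=\frac12\langle JX,W\rangle$. By \eqref{eq:liou}, $f=r^2\chi/2$. Since $\lambda=dt$ does not vary, Cartan's formula gives $W^\perp=J\nabla^Mf$. Hence $2f=\langle X,\nabla^Mf\rangle+\lambda(W^\top)$, and the variation of $\beta$ is
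\[
\Delta f+d\beta(W^\top)=\Delta f-\varepsilon\langle X,\nabla^Mf\rangle+2\varepsilon f=:\mathcal Lf .
\]
The self-similar equation gives $\mathcal L(r^2)=2n$. Expanding $\mathcal L(r^2\chi)$ in the metric $ds^2+r^2g_{\Sph^{n-1}}$ yields the formula.
\end{proof}

\subsection{Bifurcation}

Let $0<\mu_1(a)<\mu_2(a)<\cdots$ be the eigenvalues of
\[
-(m\chi')'=\mu\,mr^{-2}\chi\quad\text{on }[0,\ell],\qquad \chi(0)=\chi'(\ell)=0 .
\]

\begin{lemma}\label{lem:eigen}
We have $\mu_2>2n$. Moreover, $\mu_1\to\infty$ as $a\to1$, and $\mu_1\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
Since $\mathcal L(n-\varepsilon r^2)=0$, the positive function $nr^{-2}-\varepsilon$ solves the differential equation with $\mu=2n$. The second eigenfunction has two zeros in $[0,\ell)$, so Sturm comparison gives $\mu_2>2n$.

As $a\to1$, \eqref{eq:radial} gives $\ell=O(\sqrt{1-a})$, while the weights stay bounded above and below. Hence $\mu_1\to\infty$.

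As $a\to0$, $r'\to1$ uniformly on $\{r\ge r_0\}$ for each $r_0>0$. The Rayleigh quotient of $\min\{1,(r/r_0-1)_+\}$ therefore has a limit of size $O(r_0^{n+2})$. Since $r_0$ is arbitrary, $\mu_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose an interval $[a_1,a_2]$ on which $|\mu_1-(n+1)|\le\frac12$, such that $\mu_1-(n+1)$ has opposite signs at the endpoints. The operator of Lemma~\ref{lem:linear} is elliptic and self-adjoint for the measure $mr^{-2}ds\,dp$. Its eigenvalues on our space are
\[
2n-j(j+n-2)-\mu_i,\qquad j\ge0,\ i\ge1 .
\]
By Lemma~\ref{lem:eigen}, on $[a_1,a_2]$ only the one with $i=j=1$ can vanish. It equals $n+1-\mu_1$, and its eigenfunction is $\zeta_a=\chi_1(s)p_n$, where $\chi_1$ is the odd extension of the normalized first eigenfunction.

For small $\tau$, uniformly in $a\in[a_1,a_2]$, the implicit function theorem gives $v\perp\zeta_a$ and $\sigma\in\R$, depending smoothly on $(a,\tau)$, with
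\[
\mathcal F(a,\tau\zeta_a+v)=\sigma\zeta_a,\qquad v=O(\tau^2),\qquad
\sigma=\tfrac\tau2\big(n+1-\mu_1(a)\big)+O(\tau^2).
\]
For each small $\tau\ne0$, the function $\sigma$ changes sign on $[a_1,a_2]$ and so vanishes at some $a$. The resulting $\phi=\phi_a+\tau\zeta_a+v$ is smooth by elliptic regularity for the Neumann problem. Thus $X_\phi$ is an embedded solution with Legendrian boundary.

Suppose that $X_\phi$ is an Anciaux product, or that its contact angle is constant on an open set. Then $d\rho\wedge dt=0$, by Lemma~\ref{lem:model} or \eqref{eq:identities}. So $\phi_t=|X_\phi|^{-2}$ is independent of $p$. Since $\phi$ is odd, $\phi$ itself is independent of $p$. This contradicts $\tau\ne0$.
\end{proof}

\section{Minimal surfaces of every orientable type}\label{sec:surf}

We identify $\C^2$ with the quaternions $\mathbb H$, taking $J$ to be right multiplication by $\qj$.

\subsection{A representation by Liouville's equation}

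Let $M$ be a compact connected Riemann surface with boundary. Let $dZ=dx+i\,dy$ be a holomorphic one-form with no interior zeros, such that $dy$ vanishes along $\partial M$. Zeros on the boundary are allowed. Suppose that $\varphi\in C^\infty(M)$ solves
\begin{equation}\label{eq:liouville}
\varphi_{xx}+\varphi_{yy}=4\ee^{-2\varphi},\qquad \varphi|_{\partial M}=0 .
\end{equation}
At a zero of $dZ$, this is read as $d{*d\varphi}=4\ee^{-2\varphi}dx\wedge dy$. Define the smooth one-form
\[
A=\ee^{-\varphi}(\qi\,dx+\qj\,dy)-\tfrac12\qk\,{*d\varphi}.
\]
Its components are $A_x=\ee^{-\varphi}\qi+\frac12\varphi_y\qk$ and $A_y=\ee^{-\varphi}\qj-\frac12\varphi_x\qk$.

\begin{lemma}\label{lem:rep}
We have $dA+A\wedge A=0$. If $G:M\to\Sph^3$ solves $dG=GA$, then $X=\ee^{\varphi/2}G$ is a minimal Lagrangian immersion with $X(M^\circ)\subset\B^4$ and Legendrian boundary in $\Sph^3$.
\end{lemma}

\begin{proof}
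A direct computation gives
\[
\partial_xA_y-\partial_yA_x+[A_x,A_y]=\big(2\ee^{-2\varphi}-\tfrac12\Delta\varphi\big)\qk=0 .
\]
Since $\varphi$ is subharmonic, it is negative on $M^\circ$, and $d\varphi\ne0$ on $\partial M$ by the Hopf lemma. The identity $X^{-1}dX=\frac12d\varphi+A$ then shows that $dX$ never vanishes. It also gives $X_y=-X_x\qk$. So $X$ is a holomorphic immersion for a constant orthogonal complex structure, and is minimal. Finally, $\lambda=\ee^\varphi\langle\qj,A\rangle=dy$. This form is closed and vanishes along $\partial M$, so $X$ is Lagrangian with Legendrian boundary.
\end{proof}

It remains to find surfaces on which $G$ is single-valued and $X$ is injective.

\subsection{Slit surfaces}

Fix integers $N_-,N_+\ge1$, and let $\delta>0$ be small. Unless stated otherwise, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $N_\pm$. Put
\[
b^-=0,\qquad a^-=\frac\pi4,\qquad x_0=\frac{3\pi}8,\qquad a^+=\frac\pi2,\qquad b^+=\pi .
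\]
For each sign, divide $[-\delta,\delta]$ into $N_\pm$ equal intervals $I_j^\pm$, with midpoints $y_j^\pm$ in increasing order. Write $j^*=N_\pm+1-j$. Choose parameters $a_j^\pm$ for $1\le j<N_\pm$ and $b_j^\pm$ for $1\le j\le N_\pm$, within $1/100$ of $a^\pm$ and $b^\pm$ respectively, subject to
\[
a_j^\pm=a^\pm_{N_\pm-j},\qquad b_j^\pm=b_{j^*}^\pm .
\]

Take the \emph{left rectangles} $[b_j^-,x_0]\times I_j^-$ and the \emph{right rectangles} $[x_0,b_j^+]\times I_j^+$, and join the two families along $x=x_0$. On each side, join rectangles $j$ and $j+1$ along their common edge only for $x$ between $x_0$ and $a_j^\pm$. The result is a simply connected surface $\mathcal D$: a strip with horizontal slits running outward from \emph{tips} at $x=a_j^\pm$. The vertical edges at $x=b_j^\pm$ are its \emph{ends}.

Let $\mathcal D'$ be a mirror copy of $\mathcal D$ under $x\mapsto-x$. Form $M$ by the following gluings, all by translations:
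\begin{itemize}
\item the end of right rectangle $j$ of $\mathcal D$ is glued to the mirror copy of that end;
\item the end of left rectangle $j$ of $\mathcal D$ is glued to the mirror copy of the end of left rectangle $j^*$.
\end{itemize}
With the coordinate $\sqrt{\pm(Z-Z_0)}$ at a tip $Z_0$, this is a Riemann surface with smooth boundary. The form $dZ$ is holomorphic and vanishes only at the tips. The reflections $R_1(x,y)=(x,-y)$ and $R_2(x,y)=(-x,y)$ act on $M$, and $R_2$ exchanges $\mathcal D$ and $\mathcal D'$.

\begin{lemma}\label{lem:top}
If $g\ge1$ and $(N_-,N_+)=(2g,k)$, then $M$ has genus $g$ and $k$ boundary components. If $k\ge2$ and $(N_-,N_+)=(1,k-1)$, then $M$ has genus $0$ and $k$ boundary components.
\end{lemma}

\begin{proof}
Let $N_+=1$. The involution $R_1R_2$ exchanges $\mathcal D$ and $\mathcal D'$ and reverses each of the $N_-+1$ ends. So $M$ is a double cover of a disk branched at $N_-+1$ points. For $N_-=2g$ it has genus $g$ and connected boundary, and for $N_-=1$ it is an annulus. Each right slit joins its mirror copy to form one additional hole.
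\end{proof}

After dilation by $1/\delta$, the surface $M$ is covered by \emph{standard charts} of uniform size. These are flat disks, flat half-disks, and half-disks in the square-root coordinate at a tip. For $0<w\le2\delta$, let $\varphi_w$ be the small even solution of $\varphi_w''=4\ee^{-2\varphi_w}$ with $\varphi_w(\pm w/2)=0$. It satisfies $\varphi_w'(y)=4y+O(\delta^3)$.

\begin{lemma}\label{lem:pde}
For small $\delta$, problem \eqref{eq:liouville} has a unique solution with $-9\delta^2\le\varphi\le0$. It is invariant under $R_1$ and $R_2$, depends continuously on the parameters, and has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item In the standard charts, all derivatives of $\delta^{-2}\varphi$ are uniformly bounded, and its outward normal derivative is at least $c$. Consequently, at flat distance $\ell$ from the nearest tip,
\[
|\nabla\varphi|\le C\delta\big(1+\sqrt{\delta/\ell}\big),
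\]
and $|\varphi_y|\ge c\delta\sqrt{\delta/\ell}$ on a slit when $\ell\le c\delta$.
\item Let $\{|x-x_1|\le d\}\times I$ be a rectangle in $M$ with horizontal sides in $\partial M$, where $d\ge\delta$ and $I$ has length $w$ and midpoint $\bar y$. Then $u=\varphi-\varphi_w(y-\bar y)$ satisfies
\[
|u|+\delta|\nabla u|\le C\delta^2\ee^{-d/(2\delta)}\qquad\text{on }x=x_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x)$ be a cutoff with values in $[0,1]$, equal to $1$ for $x\le\pi/16$ and to $0$ for $x\ge\pi/8$. Put $P=2\delta^2-(y-\chi y_j^-)^2$ on left rectangle $j$, put $P=2\delta^2-y^2$ on the right rectangles, and extend by $R_2$. Then $P$ is smooth on $M$, $0<P\le2\delta^2$, and $\Delta P\le-1$. So the Dirichlet inverse $\Delta^{-1}$ has norm at most $2\delta^2$ on $C^0(M)$.

It follows that $\varphi\mapsto\Delta^{-1}(4\ee^{-2\varphi})$ is a contraction of $\{-9\delta^2\le\varphi\le0\}$. This gives existence, uniqueness and symmetry. For continuity, identify nearby surfaces by diffeomorphisms that are translations near the tips. The coefficients of the problem then vary smoothly.

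The upper bounds in (a) are Schauder estimates. In a boundary chart, $\delta^{-2}\varphi$ lies below the solution of $d{*dv}=4\delta^{-2}dx\wedge dy$ that vanishes on the boundary of the half-disk. This is a fixed function in the chart, and the Hopf lemma for it gives the lower bound.

In (b) we have $\Delta u+qu=0$ with $0<q\le9$. The function
\[
C\delta^2\,\frac{\cosh((x-x_1)/2\delta)}{\cosh(d/2\delta)}\cos\frac{y-\bar y}\delta
\]
is a positive supersolution. It dominates $|u|$ on the boundary of the rectangle, and hence inside. Schauder estimates give the gradient bound.
\end{proof}

\subsection{The closing conditions}

Solve $dG=GA$ on $\mathcal D$ with $G(x_0,0)=\ee^{\qi x_0}$. Since $R_1^*A=\qi A\qi^{-1}$, we have
\begin{equation}\label{eq:R1}
G\circ R_1=\qi G\qi^{-1}.
\end{equation}
Since $R_2^*A=\qj A\qj^{-1}$, the formula $G\circ R_2=\qj G\qj^{-1}$ defines a solution on $\mathcal D'$. The two solutions agree along a glued end as soon as they agree at its midpoint. Put $G_j^\pm=G(b_j^\pm,y_j^\pm)$. The midpoint of a right end is fixed by $R_2$, and that of a left end is fixed by $R_1R_2$. So $G$ is well defined and smooth on $M$ provided
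\begin{equation}\label{eq:closing}
G_j^+\in\operatorname{span}(1,\qj),\qquad G_j^-\in\operatorname{span}(1,\qk)\qquad\text{for all }j .
\end{equation}

Fix a side and omit its sign. Let $m_j(x)$ be the height of the midpoint of the maximal vertical segment of $\mathcal D$ through $(x,y_j)$. This step function jumps only at the $a_l$. It satisfies $m_j(x_0)=0$ and $m_j(b_j)=y_j$, and its total variation is $O(\delta)$.

\begin{lemma}\label{lem:expansion}
On rectangle $j$, uniformly in the parameters,
\begin{equation}\label{eq:expansion}
\ee^{-\qi x}G(x,y)=1+\Big(y-m_j(x)+\int_{x_0}^x\ee^{2\qi(s-x)}\,dm_j(s)\Big)\qj+O(\delta^2).
\end{equation}
The Stieltjes integral is oriented from $x_0$ to $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pde}(a), $\int|A_y-\qj|\,dy=O(\delta^2)$ along vertical segments. It therefore suffices to treat $y=y_j$, and we have $G(x_0,y_j)=\ee^{\qi x_0}(1+y_j\qj)+O(\delta^2)$.

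Let $d(x)$ be the distance from $x$ to the set of all $a_l^\pm$ and $a^\pm$. Lemma~\ref{lem:pde} gives
\[
\varphi_y(x,y_j)=4\big(y_j-m_j(x)\big)+O\big(\delta^3+\delta\ee^{-d(x)/(2\delta)}\big).
\]
Here part (b) is used where $d(x)\ge\delta$, with rectangles that may cross the glued ends, and part (a) is used elsewhere. The error has integral $O(\delta^2)$.

The function $W=G\ee^{-\qi x}$ satisfies $W_x=W\big(\frac12\varphi_y\ee^{2\qi x}\qk+O(\delta^2)\big)$. In particular $W=1+O(\delta)$. Since $\qk=\qi\qj$,
\[
W=1+\Big(y_j\ee^{2\qi x_0}+\int_{x_0}^x\big(y_j-m_j(s)\big)\,2\qi\ee^{2\qi s}\,ds\Big)\qj+O(\delta^2).
\]
Integration by parts gives \eqref{eq:expansion}.
\end{proof}

\begin{proposition}\label{prop:closing}
There is a constant $K$ such that, for every small $\delta$, condition \eqref{eq:closing} holds for some parameters in the box
\begin{equation}\label{eq:box}
|a_j^\pm-a^\pm|\le K\delta,\qquad |b_j^\pm-b^\pm|\le K\delta^2 .
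\end{equation}
\end{proposition}

\begin{proof}
Let $e_j^\pm$ be the $\qi$-component of $G_j^\pm$. Let $f_j^+$ be the $\qk$-component of $G_j^+$, and let $f_j^-$ be the $\qj$-component of $G_j^-$. We must make all of these vanish. By \eqref{eq:R1}, $e_{j^*}=e_j$ and $f_{j^*}=-f_j$ on each side. It is therefore enough to solve, on both sides simultaneously,
\[
e_j=0\quad\Big(j\le\frac{N_\pm+1}2\Big),\qquad f_{j+1}-f_j=0\quad\Big(j\le\frac{N_\pm}2\Big).
\]
Indeed, the $f_j$ are then all equal, and so zero. We pair these equations with the independent variables $b_j$ and $a_j$ respectively.

Lemma~\ref{lem:expansion} gives
\[
G_j=\ee^{\qi b_j}+\ee^{-\qi b_j}\Big(\int\ee^{2\qi s}dm_j\Big)\qj+O(\delta^2).
\]
Put $\tau=\pm(s-a^\pm)$, which increases from $x_0$ toward the ends. On the box \eqref{eq:box} we obtain, for both signs,
\begin{equation}\label{eq:ef}
e_j=\sin b_j+O(\delta^2),\qquad f_j=2\int\tau\,dm_j+O(\delta^2).
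\end{equation}
The constants are independent of $K$ once $\delta$ is small in terms of $K$. For large $K$, the function $e_j$ thus has opposite signs on the faces $b_j=b^\pm+K\delta^2$ and $b_j=b^\pm-K\delta^2$.

Let $\tau_j=\pm(a_j-a^\pm)$ and $w=2\delta/N_\pm$, and regard $\mu=m_{j+1}-m_j$ as a function of $\tau$. It vanishes for $\tau<\tau_j$. For $\tau>\tau_j$ it is half the total length of two adjacent vertical segments. So it is nonincreasing there, from some value $\mu_0$ to the value $w$. All its jumps lie in $[-K\delta,K\delta]$. If $\tau_j=K\delta$, there is just one jump, and $\int\tau\,d\mu=K\delta w$. If $\tau_j=-K\delta$, then
\[
\int\tau\,d\mu\le-K\delta\mu_0+K\delta(\mu_0-w)=-K\delta w .
\]
By \eqref{eq:ef}, for large $K$ the function $f_{j+1}-f_j$ has opposite signs on these two faces.

By the Poincar\'e--Miranda theorem \cite{Miranda}, a continuous map on a box has a zero if each component has opposite signs on the corresponding pair of faces. This completes the proof.
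\end{proof}

\subsection{Embeddedness}

Fix $K$ and parameters as in Proposition~\ref{prop:closing}. Lemma~\ref{lem:rep} now gives an immersion $X$ of $M$. On rectangle $j$, formula \eqref{eq:expansion} becomes
\begin{equation}\label{eq:simple}
\ee^{-\qi x}G=1+\big(y-m_j(x)+m_j(x)\ee^{2\qi(a^\pm-x)}\big)\qj+O(\delta^2).
\end{equation}

Near $x=\pi$, adjacent right rectangles touch to the order shown in \eqref{eq:simple}. We first prove that they are in fact separated. Let $S_j$ be the union of right rectangle $j$ and its mirror copy, with the coordinate $x$ continued over $[x_0,2b_j^+-x_0]$.

\begin{lemma}\label{lem:gap}
For small $\delta$, if $p\in S_j$ and $q\in S_{j+1}$ both satisfy $|x-\pi|\le1/2$, then $G(p)\ne G(q)$.
\end{lemma}

\begin{proof}
Let $w=2\delta/N_+$ and $\kappa_0=\frac12\varphi_w'(w/2)=w+O(\delta^3)$. On $S_j$ put
\[
\zeta=\ee^{-\varphi_w(y-y_j)}\qi+\tfrac12\varphi_w'(y-y_j)\qk,\qquad \xi_j=G\zeta G^{-1}.
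\]
By the equation for $\varphi_w$, $|\zeta|^2=1+\kappa_0^2$. So $\zeta$ ranges over the short circular arc from $\qi-\kappa_0\qk$ to $\qi+\kappa_0\qk$, which has diameter $2\kappa_0$. If $G(p)=G(q)$, then
\begin{equation}\label{eq:upper}
|\xi_j(p)-\xi_{j+1}(q)|\le2\kappa_0 .
\end{equation}
We have $d\xi_j=G(d\zeta+[A,\zeta])G^{-1}$. This would vanish, by flatness, if $\varphi$ were equal to $\varphi_w(y-y_j)$. By Lemma~\ref{lem:pde}(b), $\xi_j$ and $\xi_{j+1}$ are therefore constant up to $O(\ee^{-c/\delta})$ for $a_j^++\frac12\le x\le\pi+\frac12$. We bound their difference from below at the left end of this range.

Parametrize both sides of the slit between $S_j$ and $S_{j+1}$ by $s=x-a_j^+\in[0,\frac12]$. In the rest of this proof, the subscript $+$ denotes the upper side and $-$ the lower side. After a left multiplication, we may assume that $G=1$ at the tip. With $\kappa_\pm=\frac12|\varphi_y|$,
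\[
G_\pm'=G_\pm(\qi\mp\kappa_\pm\qk),\qquad
\xi_\pm=G_\pm(\qi\mp\kappa_0\qk)G_\pm^{-1},\qquad
\xi_\pm'=\mp2(\kappa_\pm-\kappa_0)\,G_\pm\qj G_\pm^{-1}.
\]
Consequently,
\begin{equation}\label{eq:difference}
\langle\xi_--\xi_+,\qk\rangle\big|_{s=1/2}
=2\kappa_0+2\sum_\pm\int_0^{1/2}(\kappa_\pm-\kappa_0)\,\langle G_\pm\qj G_\pm^{-1},\qk\rangle\,ds .
\end{equation}
We need three estimates for the integrand.

First, $\langle G_\pm\qj G_\pm^{-1},\qk\rangle\ge s$. To see this, write $G_\pm^{-1}\qk G_\pm=v_1\qi+v_2\qj+v_3\qk$, so that the quantity in question is $v_2$. Then $v(0)=(0,0,1)$ and
\[
v_1'=\mp2\kappa_\pm v_2,\qquad v_2'=2v_3\pm2\kappa_\pm v_1,\qquad v_3'=-2v_2 .
\]
Lemma~\ref{lem:pde}(a) gives $\int\kappa_\pm\,ds\le C\delta$. For small $\delta$ we obtain in turn $|v_2|\le3s$, $|v_1|\le C\delta s$, $v_3\ge1-3s^2$, and $v_2\ge2(s-s^3)-C\delta^2s\ge s$.

Second, $\kappa_\pm-\kappa_0\ge-C\ee^{-c/\delta}$. On the horizontal sides of $S_j$ we have $\varphi\le0=\varphi_w$. On its vertical sides, $\varphi-\varphi_w\le-\varphi_w\le C\delta^2\cos(\pi(y-y_j)/w)$. The maximum principle, applied as in Lemma~\ref{lem:pde}(b), gives
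\[
\varphi-\varphi_w(y-y_j)\le C\delta^2\big(\ee^{-(x-x_0)/w}+\ee^{-(2b_j^+-x_0-x)/w}\big)\cos\frac{\pi(y-y_j)}w
\qquad\text{on }S_j .
\]
Both sides vanish on the slit, so we may compare their normal derivatives there. This proves the claim for $\kappa_-$, and the same argument on $S_{j+1}$ proves it for $\kappa_+$.

Third, Lemma~\ref{lem:pde}(a) gives $\kappa_\pm-\kappa_0\ge\delta$ for $0<s\le c\delta$, after decreasing $c$.

Together these estimates show that \eqref{eq:difference} is at least $2\kappa_0+c\delta^3$. For small $\delta$ this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proposition}\label{prop:embedded}
For small $\delta$, the immersion $X$ is an embedding.
\end{proposition}

\begin{proof}
Suppose that, along a sequence $\delta\to0$, there are points $p\ne q$ with $X(p)=X(q)$. Then both $G$ and $\varphi$ agree at $p$ and $q$. Using $R_2$, we may assume that $p\in\mathcal D$. We pass to subsequences freely.

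\smallskip\noindent\emph{Step 1: the flat distance from $p$ to $q$ in $M$ is $O(\delta)$.}
The $(1,\qi)$-part of \eqref{eq:simple} and of its mirror image gives $x(p)=x(q)+O(\delta^2)$ modulo $2\pi$. So there is a point $q'\in\mathcal D$ within distance $O(\delta^2)$ of $q$, with $x(q')=x(p)+O(\delta^2)$. We have $G(q')=G(p)+O(\delta^2)$.

Suppose that the claim fails. Then $p$ and $q'$ lie in different rectangles $j\ne l$ on the same side, beyond all the tips, and $|x(p)-a^\pm|/\delta\to\infty$. The $\qk$-component of \eqref{eq:simple} gives
\[
(y_j-y_l)\sin2\big(a^\pm-x(p)\big)=O(\delta^2).
\]
This is possible only on the right side, with $x(p)=\pi+O(\delta)$. The $\qj$-component then gives $y(p)-2y_j=y(q')-2y_l+O(\delta^2)$, which forces $|j-l|=1$. This contradicts Lemma~\ref{lem:gap}.

\smallskip\noindent\emph{Step 2: rescaling.}
Multiply on the left so that $G(p)=1$, translate so that $Z(p)=0$, and dilate $M$ by $1/\delta$. The pointed surfaces converge to a horizontal strip $S$, cut along finitely many horizontal half-lines (possibly none) that point in the same direction. By Lemma~\ref{lem:pde}(a), $\delta^{-2}\varphi$ converges smoothly in the standard charts to a function $\varphi_\infty$. It vanishes on $\partial S$ and has positive outward normal derivative there.

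Write $G=G_0+G_1\qi+G_2\qj+G_3\qk$. The equation $dG=GA$ shows that
\[
\big(\delta^{-1}G_1,\ \delta^{-1}G_2,\ \delta^{-2}G_3,\ \delta^{-2}\varphi\big)
\longrightarrow(x,y,T,\varphi_\infty)
\]
in $C^1$ on compact subsets of $S$, where
\[
dT=x\,dy-y\,dx-\tfrac12{*d\varphi_\infty}.
\]
The limit map is an immersion. Away from the tips, $dx$ and $dy$ are independent. At a tip, $d\varphi_\infty$ and $dT=-\frac12{*d\varphi_\infty}$ are independent.

The limit map is also injective. Two distinct points with the same $(x,y)$ are opposite points of a slit. Along the boundary arc that joins them around the tip, $x\,dy-y\,dx$ has integral zero, while $*d\varphi_\infty$ has a strict sign. So $T$ separates the two points.

Embeddings of compact manifolds with boundary form an open set in the $C^1$ topology. Hence, for small $\delta$, the rescaled map is injective on a fixed compact region that contains $p$ and $q$ by Step~1. This is a contradiction.
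\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $(g,k)=(0,1)$, take an equatorial disk. Otherwise choose $N_\pm$ by Lemma~\ref{lem:top} and let $\delta$ be small. Proposition~\ref{prop:closing} provides a single-valued $G$ on $M$. By Lemma~\ref{lem:rep} and Proposition~\ref{prop:embedded}, $X=\ee^{\varphi/2}G$ is the required embedding.
\end{proof}

\end{document}
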